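\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill $\Box$ \medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\heading}[2]{\begin{center}\textsc{#1.  #2}\end{center}
\setcounter{section}{#1}\setcounter{equation}{0}}

\begin{document}

\begin{center}
\begin{Large}
\textit{The Gevrey Threshold for the Local Solvability of
Monge-Amp\`{e}re Equations in the Plane}
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textsc{Abstract.} For every $s>2$ we construct degenerate hyperbolic Monge-Amp\`{e}re equations in the plane, with coefficients in the Gevrey class $G^s$, that have no local $C^2$ solution and no local weak solution of class $C^{1,\theta}$, $\theta>2/3$. The index is optimal: every such equation with $G^2$ coefficients is locally solvable. Examples of mixed type exist for all $s>1$.
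\end{quote}

\bigskip
\heading{0}{Introduction}

Let $a,b,c,f$ be smooth functions of $(p,u,\nabla u)\in\R^5$, where $p=(x,y)$, and consider
\begin{equation}\label{MA}
E(u):=(u_{xx}+a)(u_{yy}+c)-(u_{xy}+b)^2-f=0.
\end{equation}
We call \eqref{MA} locally solvable at a point if some $C^2$ function satisfies it near that point. Analytic equations are always locally solvable, by the Cauchy-Kovalevskaya theorem. On the other hand, Khuri [12] found $C^\infty$ coefficients, with $f$ either nonpositive or sign changing, for which there is no $C^3$ solution near the origin. Our aim is to find where, between these two extremes, solvability is lost.

Standard elliptic and hyperbolic theory gives solutions wherever $f\ne0$. Lin [14], [15] treated right-hand sides that are nonnegative or change sign cleanly, and Han, Hong, and Lin [8] treated a class of nonpositive curvatures in the isometric embedding problem. For that problem, and hence for the Darboux equation, counterexamples were proposed by Nadirashvili and Yuan [17]. Recently OpenAI [18] constructed a smooth metric with no smooth local isometric immersion in $\R^3$, and Luo and Wang [16] constructed one, with sign changing curvature, that has no $C^2$ immersion. All of these counterexamples are stated in the $C^\infty$ category and concern classical solutions.

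Let $M=(M_k)$ be a logarithmically convex positive sequence with $M_0=1$. The class $C^M$ consists of the smooth functions satisfying $|D^k\phi|\le C^{k+1}M_k$ on each compact set, with $C$ depending on the set. It is \textit{non-quasianalytic} if $\sum M_k/M_{k+1}<\infty$. The Gevrey class $G^s$ corresponds to $M_k=k!^s$, and is non-quasianalytic for $s>1$.

We call $u\in C^1(\Omega)$ a \textit{generalized solution} if there are $u_j\in C^\infty(\Omega)$ converging to $u$ in $C^1_{\rm loc}$ such that
\begin{equation}\label{gen}
\int\varphi(p,u_j,\nabla u_j)\,E(u_j)\,dxdy\to0
\quad\text{for all }\varphi\in C_c^\infty(\Omega\times\R^3).
\end{equation}
This holds, for instance, if $E(u_j)\to0$ in $L^1_{\rm loc}$. No bound on second derivatives is assumed. If $u\in C^{1,\theta}$ with $\theta>1/2$, then $E(u)$ is defined as a distribution, and we call $u$ a \textit{weak solution} if this distribution vanishes. Solutions of class $C^2$ or $C^{1,1}$ are weak solutions, and weak solutions with $\theta>2/3$ are locally generalized solutions (Lemma 2).\medskip

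\textit{\textbf{Theorem 1.} Let $C^M$ be non-quasianalytic, and let $Z\subset\R^2$ be nonempty, closed, and nowhere dense.}

(i) \textit{If $C^M\not\subset G^2$, there are $a,b,c\in C^M(\R^5)$ and a nonpositive $f=f(x,y)\in C^M(\R^2)$ such that \eqref{MA} has no generalized solution in any open set meeting $Z$.}

(ii) \textit{Whether or not $C^M\subset G^2$, the same conclusion holds for some $a,b,c\in C^M(\R^5)$ and some sign changing $f\in C^M(\R^5)$.}

\noindent\textit{In particular, near a point of $Z$ these equations have no $C^2$ solution, and no weak solution of class $C^{1,\theta}$ with $\theta>2/3$.}\medskip

\textit{\textbf{Theorem 2.} If $a,b,c,f\in G^2(\R^5)$ and $f\le0$, then \eqref{MA} has a $C^\infty$ solution near every point.}\medskip

Thus the hypothesis $C^M\not\subset G^2$ in (i) is necessary and sufficient. In the Gevrey scale, counterexamples with $f\le0$ exist exactly when $s>2$, and sign changing ones exactly when $s>1$. The degeneracy can also be confined to $Z$, for example to a single point.\medskip

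\textit{\textbf{Corollary.} Under the hypotheses of} (i), \textit{there is an equation \eqref{MA} with coefficients in $C^M$, $f=f(x,y)\le0$, and $f^{-1}(0)=Z$, which has no weak solution of class $C^{1,\theta}$, $\theta>2/3$, near any point of $Z$. It is therefore locally solvable precisely at the points outside $Z$.}\medskip

Our examples use the terms $a,b,c$, and we make no claim about metrics. We leave open the quasianalytic classes, and the case of weak solutions with $1/2<\theta\le2/3$ which are not known to satisfy \eqref{gen}. The exponent $2/3$ arises as in the rigidity theorems of [4] and [13]. By contrast, $\det D^2u=f(x,y)$ always has distributional solutions with $\theta<1/3$ [2].

From [12] we take two ideas: to attach obstructions to the sides of small polygons, and to let the coefficients depend on $\nabla u$ so that a Legendre transformation leads to a linear equation. Two new ingredients are added. The first is a Legendre transform defined by rearrangement, which needs neither second derivatives nor convexity. The second is a degenerate hyperbolic operator with an explicit adjoint solution of frequency $\mu$, localized up to errors $e^{-c\sqrt\mu}$. Testing against such solutions is H\"ormander's method [9, Ch.~6]; see [5], [6] for related linear results. In (ii) we use a hyperbolic disc inside an elliptic region, a configuration which also appears in [16], together with a multiplier in the manner of [7]. The perturbation argument for the corollary follows [17]. Theorem 2 belongs to the Gevrey theory of weakly hyperbolic equations of Bronshtein [1] and Kajitani [11]. Since optimality depends on the endpoint $s=2$, we give a direct proof, using regularized speeds as in [3].

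We now begin the construction, and reduce Theorem 1 to a statement about the sides of triangles. Write
\[
\|\phi\|_R=\sup_{k\ge0}\frac{R^k\sup|D^k\phi|}{M_k},
\qquad\text{so that}\qquad
\|\phi\psi\|_R\le\|\phi\|_{2R}\|\psi\|_{2R}.
\]
Let $\cD$ be the space of $\phi\in C_c^\infty$ with $\|\partial^\alpha\phi\|_R<\infty$ for all $\alpha$ and $R$. It contains cutoff functions with values in $[0,1]$, equal to $1$ on a given compact set and supported in a given neighborhood of it. Indeed, apply the Denjoy-Carleman construction [10, \S\S1.3--1.4] to a non-quasianalytic sequence $M'$ with $(M_k'/M_k)^{1/k}\to0$, and mollify.

Choose $p_m\in Z$ so that each member of a countable dense subset of $Z$ occurs infinitely often. As $Z$ is nowhere dense, we can choose inductively disjoint closed discs $\Delta_m\subset B(p_m,1/m)\setminus Z$. Every open set meeting $Z$ contains infinitely many of them. Let $X_m$ be a closed triangle in the interior of $\Delta_m$. Over $X_m$ put $a=b=c=0$ and $f=-\phi_m(x,y)$, where $\phi_m\in\cD$ is nonnegative, not identically zero, supported in the interior of $X_m$, and $\|\phi_m\|_1\le2^{-m}$. In \S1 the coefficients will be defined outside the triangles so that every generalized solution $u$ in the interior of $\Delta_m$ satisfies:
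\begin{equation}\label{sides}
u\text{ is affine along each side of }X_m.
\end{equation}

This is impossible. If \eqref{sides} holds, subtracting an affine function from $u$ gives $w\in C^1$ with $w=0$ on $\partial X_m$. For smooth $\psi$ supported in the interior of $X_m$, \eqref{gen} and integration by parts give
\[
\int f\psi=-\frac12\int\big(\psi_{yy}w_x^2-2\psi_{xy}w_xw_y+\psi_{xx}w_y^2\big).
\]
Since $\nabla w$ is continuous, mollification extends this to $\psi=(d-\delta)_+$, where $d$ is the distance to the complement of $X_m$ and $\delta>0$ is small. The Hessian of this $\psi$ is a negative semidefinite measure plus $\nu\otimes\nu\,ds$ on $\{d=\delta\}$, where $\nu$ is the unit normal. Hence
\[
\int f\,(d-\delta)_+\ge-\frac12\int_{\{d=\delta\}}(\partial_sw)^2\,ds.
\]
As $\delta\to0$ the right side tends to zero, while the left side tends to $\int fd<0$. Theorem 1 therefore follows from \eqref{sides}.

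In \S1 we finish the construction and show that if \eqref{sides} fails, then certain linear equations have solutions. In \S2 we produce linear equations which do not. Theorem 2 is proved in \S3.

\heading{1}{The Linear Equation}

The equations in question have real coefficients depending on $(t,q)$, and are of the form
\begin{equation}\label{lin}
Lv:=v_{tt}+Fv_{qq}-B_2v_q-B_1v_t-B_0v=g.
\end{equation}
The following will be proved in \S2.\medskip

\textit{\textbf{Proposition.} Let $I$ be a bounded open interval and let $n,R,\delta>0$. There are smooth $F,B_0,B_1,B_2,g$ on $\R^2$, each of norm $\|\cdot\|_R<\delta$ and vanishing for $t$ outside a compact subset of $I$, with the following property. If $J$ is an open interval of length at least $1/n$, then \eqref{lin} has no distribution solution in $I\times J$ with $|v|\le n$ and $|v_q|\le n$. In case} (i) \textit{we have $F=F(t)\le0$, and in case} (ii) \textit{$F$ takes both signs.}\medskip

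Equation \eqref{MA} reads $\det(D^2u+\mathbf A)=f$ with $\mathbf A$ symmetric, so its form is preserved by rigid motions of the plane. Given a side of $X_m$, use coordinates in which it is $\{0\}\times[0,\ell]$ and $X_m\subset\{x\le0\}$. Choose disjoint intervals $I_n\subset(0,\infty)$ shrinking to $0$, with $I_n\times[0,\ell]$ in the interior of $\Delta_m$. Choose nonnegative $\eta_n\in\cD$ supported in $(0,\ell)$, such that on each compact subset of $(0,\ell)$ we have $\eta_n=1$ for large $n$. Apply the proposition with $I=I_n$, this $n$, $R=4$, and $\delta=2^{-m-n}/\|\eta_n\|_4$. Over $I_n\times(0,\ell)$ set
\begin{equation}\label{coef}
b=c=0,\quad f=\eta_n(y)F,\quad
a=\eta_n(y)\big[g+B_0(yu_y-u)-B_1u_x+B_2y\big],
\end{equation}
where $F,B_i,g$ are evaluated at $(t,q)=(x,u_y)$.

Do this for every side of every $X_m$. The rectangles are disjoint, because triangles are convex. Outside the triangles and rectangles let all coefficients vanish. By the choice of $\delta$, the pieces sum to functions in $C^M(\R^5)$. In case (i), $f$ is nonpositive and depends only on $(x,y)$.

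If $u_{yy}\ne0$, the partial Legendre transform turns \eqref{MA} into \eqref{lin} where $\eta_n=1$. The next lemma dispenses with this assumption.\medskip

\textit{\textbf{Lemma 1.} Let the coefficients be given by \eqref{coef}, with $\eta_n=1$, on $Q=I\times[y_1,y_2]$. Let $u$ be any smooth function on $Q$, and suppose that for a sign $\epsilon=\pm1$ and an open interval $J$,
\[
\epsilon u_y(x,y_1)<\epsilon q<\epsilon u_y(x,y_2)
\quad\text{for all }x\in I,\ q\in J.
\]
Define
\begin{equation}\label{v}
v(t,q)=qy_1-u(t,y_1)+\epsilon\int_{y_1}^{y_2}\big(\epsilon(q-u_y(t,y))\big)_+\,dy.
\end{equation}
Then for every $z\in C_c^\infty(I\times J)$, with $L^*$ the formal adjoint of $L$,}
\begin{equation}\label{id}
\epsilon\int_Qz(x,u_y)E(u)\,dxdy=\int_{I\times J}(gz-vL^*z)\,dtdq.
\end{equation}

\textit{Proof.} Let $T(x,y)=(x,u_y)$, so that $z\circ T$ has compact support in the interior of $Q$. For smooth $h$ on $Q$, define a distribution on $I\times J$ by
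\[
\langle T_*h,z\rangle=\epsilon\int_Qh\,(z\circ T)\,u_{yy}.
\]
Integration in $y$ shows that $T_*1=1$. Integration by parts gives
\begin{equation}\label{push}
\begin{split}
\langle\partial_qT_*h,z\rangle&=\epsilon\int_Qh_y\,(z\circ T),\\
\langle\partial_tT_*h,z\rangle&=\epsilon\int_Q(h_xu_{yy}-h_yu_{xy})(z\circ T).
\end{split}
\end{equation}
Put $w=yu_y-u$ and $Y(t,s)=\int(\epsilon(q-s))_+z(t,q)\,dq$. Then $Y_{ss}=z$, and
\[
w\,(z\circ T)\,u_{yy}=\partial_y\big[w\,(Y_s\circ T)-y\,(Y\circ T)\big]+Y\circ T.
\]
The bracket vanishes at $y=y_2$, and equals $-\epsilon\int(qy_1-u)z\,dq$ at $y=y_1$. Hence $T_*w=v$. Now \eqref{push} yields $v_q=T_*y$ and $v_t=-T_*u_x$, and then
\[
\langle v_{qq},z\rangle=\epsilon\int_Qz\circ T,\qquad
\langle v_{tt},z\rangle=-\epsilon\int_Q(z\circ T)\det D^2u.
\]
Since $E(u)=\det D^2u+au_{yy}-F\circ T$, the left side of \eqref{id} is $\langle g-Lv,z\rangle$.\qed

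We can now prove \eqref{sides}. Let $u$ be a generalized solution in the interior of $\Delta_m$, with approximating sequence $u_j$. In the coordinates above, suppose that $u_y(0,y_1)\ne u_y(0,y_2)$ for some $0<y_1<y_2<\ell$. Take an open interval $J$ whose closure lies strictly between these two values. For small $\rho>0$ and large $j$, the function $\partial_yu_j$ avoids $\overline J$ on the two squares $|x|\le\rho$, $|y-y_i|\le\rho$.

Fix $n$ so large that $I_n\subset(0,\rho)$, $\eta_n=1$ on $[y_1,y_2]$, $|J|\ge1/n$, and the function $v$ defined from $u$ by \eqref{v} satisfies $|v|,|v_q|\le n$ on $I_n\times J$. Let $\zeta(y)$ be a cutoff equal to $1$ on $[y_1,y_2]$ and supported in $(y_1-\rho,y_2+\rho)$. For $z\in C_c^\infty(I_n\times J)$ we may use $\varphi=\zeta(y)z(x,u_y)$ in \eqref{gen}, since $u_j$ and $\nabla u_j$ are locally bounded. Up to sign, the resulting integral is the left side of \eqref{id} for $u_j$. The corresponding functions $v_j$ converge uniformly to $v$. Thus $Lv=g$ in $I_n\times J$, contrary to the proposition. It follows that $u_y$ is constant along the side, which is \eqref{sides}.

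Next we relate weak solutions to generalized ones. Let $u_\tau$ denote the mollification of $u$ at scale $\tau$.\medskip

\textit{\textbf{Lemma 2.} Let $u\in C^{1,\theta}(\Omega)$, $1/2<\theta\le1$, and let $\Omega'\Subset\Omega$. As $\tau\to0$, $E(u_\tau)$ converges to a distribution $E(u)$, and
\begin{equation}\label{weak}
|\langle E(u_\tau)-E(u),\psi\rangle|\le C\tau^{2\theta-1}\|\psi\|_{C^1},
\qquad\psi\in C_c^\infty(\Omega'),
\end{equation}
with $C$ uniform on bounded subsets of $C^{1,\theta}(\Omega)$. If $\theta>2/3$ and $E(u)=0$, then $u$ is a generalized solution in $\Omega'$.}\medskip

\textit{Proof.} With $\dot u=\partial_\tau u_\tau$, we have $|D^2u_\tau|+|\dot u|+|\nabla\dot u|\le C\tau^{\theta-1}$ on $\Omega'$. Therefore
\[
\partial_\tau E(u_\tau)=\operatorname{cof}(D^2u_\tau+\mathbf A):D^2\dot u+O(\tau^{2\theta-2}).
\]
The matrix $\operatorname{cof}D^2u_\tau$ is divergence free, and the first derivatives of $\mathbf A(p,u_\tau,\nabla u_\tau)$ are $O(\tau^{\theta-1})$. One integration by parts gives
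$|\partial_\tau\langle E(u_\tau),\psi\rangle|\le C\tau^{2\theta-2}\|\psi\|_{C^1}$. This proves convergence and \eqref{weak}. (The same computation along the segment joining two mollifications shows that the limit does not depend on the mollifier.)

Finally, $\psi=\varphi(p,u_\tau,\nabla u_\tau)$ has $C^1$ norm $O(\tau^{\theta-1})$. So if $E(u)=0$, the integral in \eqref{gen} for $u_\tau$ is $O(\tau^{3\theta-2})$.\qed

\textit{Proof of the corollary.} Start from the equation constructed for (i), and let $\theta_m=\frac23+\frac1{3m}$. There is $\delta_m>0$ such that, whenever $h(x,y)$ is smooth and $|h|\le\delta_m$ on $\Delta_m$, the equation with $f-h$ in place of $f$ has no weak solution in the interior of $\Delta_m$ with $C^{1,\theta_m}$ norm at most $m$. Otherwise the Arzel\`a-Ascoli theorem and \eqref{weak} would give a weak solution for $h=0$. By Lemma 2 it would be a generalized solution near $X_m$, and the argument above excludes this.

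Take nonnegative $\chi_i\in\cD$, supported in $\R^2\setminus Z$, whose positivity sets cover $\R^2\setminus Z$. Each support meets only finitely many $\Delta_m$. Hence, for sufficiently small $\varepsilon_i>0$, the function $h=\sum\varepsilon_i\chi_i$ belongs to $C^M$ and satisfies $h\le\delta_m$ on $\Delta_m$ for all $m$. Then $f-h$ vanishes on $Z$ and is negative elsewhere. A weak solution with $\theta>2/3$ near a point of $Z$ would contradict the choice of $\delta_m$ for some large $m$.\qed

\heading{2}{Nonsolvability of the Linear Equation}

In this section we prove the proposition. Affine changes of $t$ and of $q$ preserve the form of \eqref{lin} and the sign of $F$, and $n,R,\delta$ are arbitrary. We may therefore assume that $I=(-4,4)$ and that $J$ has length at least $15$. Fix $\chi\in\cD$ with $0\le\chi\le1$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$.

Let $\omega(\nu)=\sup_k\log(\nu^k/M_k)$. If $|D^k\phi|\le\nu^k$ for all $k$, then $\|\phi\|_R\le e^{\omega(R\nu)}$. We will use two facts:
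\begin{equation}\label{omega}
\lim_{\nu\to\infty}\frac{\omega(\nu)}\nu=0,
\qquad\text{and in case (i)}\qquad
\liminf_{\nu\to\infty}\frac{\omega(\nu)}{\sqrt\nu}=0.
\end{equation}
For the first, $M_{k-1}/M_k$ is nonincreasing and summable, so $kM_{k-1}/M_k\to0$ and $(k!/M_k)^{1/k}\to0$. For the second, logarithmic convexity gives $M_k=\sup_\nu\nu^ke^{-\omega(\nu)}$. A positive lower limit would thus imply $M_k\le C^{k+1}k!^2$, and hence $C^M\subset G^2$.\medskip

\textit{Proof of the proposition in case} (i). Let $0<\varepsilon\le1$, $\lambda\ge1$, and $\mu=\lambda^2/\varepsilon$. We prescribe the adjoint solution $e^\Theta$, where
\[
\Theta=i(\mu q+3\lambda t)-\lambda(t^2+1-\cos q),
\]
and choose the operator to fit it. Set
\begin{align*}
A&=\varepsilon^2\lambda^{-2}(9-4t^2+2\lambda^{-1}),\\
B_1&=-6\varepsilon\sin q,\\
B_2&=12\varepsilon t+(18\varepsilon^2\lambda^{-1}-2\lambda A)\sin q,\\
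\kappa&=(18\varepsilon^2-\lambda^2A)\sin^2q-\lambda A\cos q,
\end{align*}
and
\[
F=-A,\qquad B_0=\partial_qB_2-\kappa,\qquad
g=e^{-\lambda/10}\cos(\mu q+3\lambda t).
\]
Then $L^*=\partial_t^2-A\partial_q^2+B_2\partial_q+B_1\partial_t+\kappa$. Since $A\mu^2=\lambda^2(9-4t^2)+2\lambda$,
\begin{align*}
e^{-\Theta}L^*e^\Theta={}&-12i\lambda^2t+A(2i\mu\lambda\sin q-\lambda^2\sin^2q+\lambda\cos q)\\
&+B_2(i\mu-\lambda\sin q)+B_1\lambda(3i-2t)+\kappa.
\end{align*}
The imaginary part vanishes by the choice of $B_2$, and the real part by the choice of $B_1$ and $\kappa$. Thus $L^*e^\Theta=0$ exactly.

Now multiply $F,B_i,g$ by a nonnegative function of $t$ in $\cD$ which equals $1$ on $[-1,1]$ and is supported in $(-\frac32,\frac32)$. There $A>0$, so $F=F(t)\le0$. Before this multiplication, $F$ and the $B_i$ were polynomials of fixed degree in $t,\sin q,\cos q$, with coefficients $O(\varepsilon)$ uniformly in $\lambda\ge1$. We may therefore fix $\varepsilon$, independently of $\lambda$, so that their norms are less than $\delta$. For large $\mu$,
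\[
\|g\|_R\le C\exp\Big(-\tfrac1{10}\sqrt{\varepsilon\mu}+\omega(4R\mu)\Big).
\]
By \eqref{omega}, this tends to zero along a sequence $\mu\to\infty$.

Suppose that $Lv=g$ and $|v|\le n$ in $I\times J$. Choose $q_0\in2\pi\mathbb Z$ with $[q_0-1,q_0+1]\subset J$, and put
\[
z=\chi(t)\chi(q-q_0)\operatorname{Re}e^\Theta.
\]
Where a derivative of the cutoff is nonzero we have $t^2+1-\cos q\ge1/9$. Consequently $|L^*z|\le C\mu e^{-\lambda/9}$. On the other hand,
\[
gz=e^{-\lambda/10}\chi(t)\chi(q-q_0)\,e^{-\lambda(t^2+1-\cos q)}\cos^2(\mu q+3\lambda t)\ge0.
\]
On the square $|t|,|q-q_0|\le\lambda^{-1/2}$ the second exponential is at least $e^{-2}$, and the mean of the squared cosine tends to $1/2$ as $\lambda\to\infty$. Hence
\[
C^{-1}\lambda^{-1}e^{-\lambda/10}\le\int gz=\int vL^*z\le Cn\varepsilon^{-1}\lambda^2e^{-\lambda/9},
\]
with $C$ independent of $\lambda$, $J$, and $v$. This fails once $\mu$ is taken sufficiently far along the sequence.\qed

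\textit{Proof of the proposition in case} (ii). Write $r^2=t^2+q^2$, and let
\[
\Phi=\big(1-\chi(t/d)\chi(q/d)\big)r^2-1.
\]
The quantity $t\Phi_t+2q\Phi_q-\Phi$ equals $1+t^2+3q^2$ outside $[-d,d]^2$, and $1+O(d^2)$ inside. Fix $0<d<1/2$ so that it is at least $1/2$ everywhere.

Take $B_0=B_1=0$, $F=\varepsilon\Phi$, and $B_2=-\varepsilon\Phi_q$. Multiply these by a cutoff in $\cD$ equal to $1$ on $[-3,3]^2$ and supported in $(-4,4)^2$, and extend them with period $8$ in $q$. Fix $0<\varepsilon\le1$ so that their norms are less than $\delta$. On $[-3,3]^2$,
\[
Lv=v_{tt}+\varepsilon(\Phi v_q)_q.
\]
If $v,v_q$ are bounded there and $Lv$ is smooth, then $v_{tt}+v_{qq}\in H^{-1}_{\rm loc}$. So $v\in H^1(\Delta)$, where $\Delta=\{r<5/2\}$. It now suffices to find $g\in\cD$, supported in $\{r<1\}$, for which $Lv=g$ has no solution in $H^1(\Delta)$. A small multiple of its periodic extension will then serve, since $I\times J$ contains a translate of $[-3,3]^2$ by a multiple of the period.

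For $0<\rho<d/8$ and $H\in\cD$ supported in $[-\rho,\rho]$, put
\[
g_H=\chi(t/\rho)H(q-\sqrt\varepsilon\,t).
\]
We claim that if $\rho$ is fixed small enough, then every solution $v\in H^1(\Delta)$ of $Lv=g_H$ satisfies
\begin{equation}\label{obs}
\|H\|_{L^2}\le C\|\nabla v\|_{L^2(r=2)}.
\end{equation}
Note that $v$ is smooth near $r=2$, where $L$ is elliptic. For smooth $v$ we have the identity
\begin{align*}
2(tv_t+2qv_q)Lv={}&v_t^2+\varepsilon(t\Phi_t+2q\Phi_q-\Phi)v_q^2
+\partial_t\big(tv_t^2+4qv_tv_q-\varepsilon t\Phi v_q^2\big)\\
&+\partial_q\big(2\varepsilon t\Phi v_tv_q-2qv_t^2+2\varepsilon q\Phi v_q^2\big).
\end{align*}
Its integral over $\{r<2\}$ remains valid for our $v$, since by Friedrichs' commutator lemma the mollifications satisfy $Lv_\tau\to Lv$ in $L^2_{\rm loc}$. We have $r\le3\rho$ on the support of $g_H$, and $\|g_H\|_{L^2}\le\sqrt{2\rho}\,\|H\|_{L^2}$. It follows that
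\begin{equation}\label{upper}
\|\nabla v\|_{L^2(r<2)}\le C\rho^{3/2}\|H\|_{L^2}+C\|\nabla v\|_{L^2(r=2)},
\end{equation}
with $C$ independent of $\rho$.

Next let $z=\chi(4t/d)H(q-\sqrt\varepsilon\,t)$. Near its support $\Phi=-1$, and $\partial_t+\sqrt\varepsilon\,\partial_q$ annihilates $H(q-\sqrt\varepsilon\,t)$. Thus
\begin{align*}
\rho\|H\|_{L^2}^2\le\int g_Hz
&=-\int(v_t-\sqrt\varepsilon\,v_q)(z_t+\sqrt\varepsilon\,z_q)\\
&\le C\|\nabla v\|_{L^2(r<2)}\|H\|_{L^2},
\end{align*}
again with $C$ independent of $\rho$. Together with \eqref{upper}, this proves \eqref{obs} for small $\rho$.

Suppose now that $Lv=g_H$ is solvable in $H^1(\Delta)$ for every such $H$. Let $SH$ be the solution orthogonal to the kernel of $L$ in $H^1(\Delta)$. The functions $H$ form a Fr\'echet space, and $S$ is linear with closed graph. So for some $k$ and $R'$,
\begin{equation}\label{cg}
\|SH\|_{H^1}\le C\sum_{i\le k}\|H^{(i)}\|_{R'}.
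\end{equation}
In $\{3/2<r<5/2\}$, the function $v=SH$ solves a fixed homogeneous linear elliptic equation with analytic coefficients. The interior analytic estimates [9, \S7.5] give $|\partial^\alpha v|\le C^{|\alpha|+1}\alpha!\,\|v\|_{H^1}$ on $r=2$. Hence, for some $\beta>0$, the $j$th Fourier coefficient of $\nabla v$ on this circle is at most $Ce^{-\beta|j|}\|v\|_{H^1}$.

Take $H(s)=\chi(s/\rho)P(s)$, where $P$ is a real trigonometric polynomial of period $\rho$ and degree at most $2m+1$. Such $P$ form a space of dimension $4m+3$. The vanishing of the above Fourier coefficients for $|j|\le m$ imposes $4m+2$ real linear conditions, so it holds for some $P\ne0$. Since $H=P$ on a full period, the right side of \eqref{cg} is at most $Cm^{k+1}e^{\omega(Cm)}\|H\|_{L^2}$. Now \eqref{obs} gives
\[
1\le Cm^{k+1}e^{\omega(Cm)-\beta m},
\]
which contradicts \eqref{omega} for large $m$. This proves the proposition, and with it Theorem 1.\qed

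\heading{3}{Solvability in the Class $G^2$}

We prove Theorem 2 at the origin, beginning with a reduction to a first order system. The unknown is $W=(U,r,\sigma)\in\R^3\times\R\times\R$, where $U$ stands for $(u,u_x,u_y)$. Put
\[
m=e^{-r},\qquad n=\sigma m,\qquad l=\sigma n+fe^r,
\]
so that $lm-n^2=f$, and let
\[
\Phi=(U_2,\,l-a,\,n-b),\qquad\Psi=(U_3,\,n-b,\,m-c).
\]
If $U_x=\Phi$ and $U_y=\Psi$, then $U_1$ solves \eqref{MA}. For $\phi=\phi(x,y,U)$ write $d_x\phi=\phi_x+\phi_U\cdot\Phi$ and $d_y\phi=\phi_y+\phi_U\cdot\Psi$. Set
\[
R_1=d_xc-d_yb,\qquad R_2=d_xb-d_ya,\qquad h=-fe^{2r}\ge0.
\]
These are $G^2$ functions of $(x,y,W)$. With $D=\partial_x-\sigma\partial_y$, consider
\begin{equation}\label{sys}
\begin{split}
DU&=\Phi-\sigma\Psi,\\
Dr+\sigma_y&=-e^rR_1,\\
D\sigma+hr_y&=e^r(R_2-\sigma R_1)+e^{2r}d_yf.
\end{split}
\end{equation}
On $x=0$, near $y=0$, prescribe the data $W_0$ determined by $U=(\kappa y^2/2,0,\kappa y)$, $m=\kappa+c$, and $n=b$, where $\kappa$ is a constant with $\kappa+c(0)>0$.

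For a smooth solution let $S=U_y-\Psi$. Then $S=0$ on $x=0$, and $U_x-\Phi=\sigma S$. The last two equations of \eqref{sys} give $m_x-n_y=R_1$ and $n_x-l_y=R_2+O(|S|)$. Consequently
\[
S_x-(\sigma S)_y=\partial_y\Phi-\partial_x\Psi=O(|S|),
\]
the derivatives being total. Thus $S=0$ near the origin, and it suffices to solve \eqref{sys}.

In the coefficients and data, replace $y$ by a periodic $G^2$ function of $y$ which is small and equals $y$ near $0$. In the term $hr_y$ replace $h$ by $h+N^{-2}$, where $N$ is a positive integer. The resulting system on the circle has the positive symmetrizer $\operatorname{diag}(1,1,1,h+N^{-2},1)$. It therefore has a smooth solution for small $|x|$, which continues as long as its $C^1$ norm stays bounded [19, Ch.~16, \S\S1--2]. We estimate this solution for $x\ge0$, uniformly in $N$; the case $x\le0$ is the same.

Write $\partial=\partial_y$. For $1\le k\le N$ let
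\[
\gamma_k=\sqrt{h+k^{-2}},\qquad
P_k^\pm=\partial^k\sigma\pm\gamma_k\partial^kr,\qquad
e_k=\max\big(|\partial^kU|,|P_k^+|,|P_k^-|\big),
\]
so that $|\partial^k\sigma|\le e_k$ and $k^{-1}|\partial^kr|\le\gamma_k|\partial^kr|\le e_k$. Define
\[
\beta_k(x)=K\Gamma^{k-1}e^{\Lambda kx}\,k!^2k^{-3}.
\]
Since $W_0\in G^2$, we can fix $K\ge1$ so that $e_k\le\beta_k/2$ on $x=0$, for all $k$ and all large $\Gamma$. We will choose $\Gamma$, and then $\Lambda\ge1$, independently of $N$.

Assume that on an interval $0\le x\le x_0$ with $x_0\le1/\Lambda$,
\begin{equation}\label{boot}
|W-W_0|\le1,\qquad e_k\le\beta_k\quad(1\le k\le N).
\end{equation}
With $V=(y,W)$, this implies $|\partial^kV|\le4k\beta_k$. The system has the form $W_x=\mathcal A(x,V)\partial V$. On the relevant compact set, the $V$-derivatives of $\mathcal A$ satisfy $|\mathcal A^{(j)}|\le C_1^{j+1}j!^2$, uniformly in $N$. By the formulas of Leibniz and Fa\`a di Bruno,
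\begin{equation}\label{fdb}
\partial^kW_x=\sum_{j=0}^k\ \sum_{\substack{n_0+\dots+n_j=k+1\\ n_i\ge1}}
\frac{k!\,n_0}{j!\,n_0!\cdots n_j!}\,
\mathcal A^{(j)}(\partial^{n_1}V,\dots,\partial^{n_j}V)\,\partial^{n_0}V.
\end{equation}

Consider first the terms with all $n_i\le k-1$. For these,
\[
j!\prod n_i!\le2j\,(k-1)!.
\]
For $j=1$ this holds because $n_0,n_1\ge2$, and for $j\ge2$ it follows from $\prod n_i!\le(k+1-j)!$. Also $\sum\prod n_i^{-2}\le8^jk^{-2}$, by iterating the inequality $\sum_{0<i<n}i^{-2}(n-i)^{-2}\le8n^{-2}$. The sum of these terms is therefore at most
\[
8C_1K\,\Gamma^ke^{\Lambda(k+1)x}\,k!^2k^{-2}\sum_{j\ge1}j\Big(\frac{32C_1K}\Gamma\Big)^j.
\]
Fix a large $\Gamma\ge64C_1K$. Since $\Lambda x\le1$, this sum is $O(k\beta_k)$. Here and below, constants are independent of $k$, $N$, and $\Lambda$.

The term $j=0$ in \eqref{fdb} is the principal part. The term with $j=1$ and $n_1=k$ is $O(|\partial^kV|)=O(k\beta_k)$. For $k\ge2$ there remains the term with $j=1$ and $n_0=k$. It consists of $k\sigma_y\partial^kW$ and, in the last equation, $-k(\partial h)\partial^kr$.

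A nonnegative smooth function satisfies $|\nabla h|\le C\sqrt h$ on compact sets. As $W_x$ and $W_y$ are bounded, the same inequality holds for the total derivatives of $h$. Hence $k|\partial h|\,|\partial^kr|\le Ck\beta_k$, and the first derivatives of $\gamma_k$ are bounded. Writing $\gamma=\gamma_N$, we obtain
\begin{align*}
D\partial^kU&=O(k\beta_k),\\
\gamma_k(D\partial^kr+\partial^{k+1}\sigma)&=O(k\beta_k),\\
D\partial^k\sigma+\gamma^2\partial^{k+1}r&=O(k\beta_k).
\end{align*}
Combining the last two equations gives
\[
(D\pm\gamma\partial)P_k^\pm=(\gamma_k-\gamma)\big(\gamma\,\partial^{k+1}r\mp\partial^{k+1}\sigma\big)+O(k\beta_k).
\]
The first term on the right vanishes for $k=N$. For $k<N$ we have $0\le\gamma_k-\gamma\le1/k$ and $\gamma\le\gamma_{k+1}$, so it is at most $2\beta_{k+1}/k\le Ck\beta_k$ in absolute value. This is the step which requires Gevrey order at most two.

Integrating along the curves of $D$ and $D\pm\gamma\partial$, we find
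\[
e_k\le\frac12\beta_k(0)+C\int_0^xk\beta_k\le\Big(\frac12+\frac C\Lambda\Big)\beta_k(x),
\qquad|W-W_0|\le\frac C\Lambda.
\]
For $\Lambda\ge4C$ this strictly improves \eqref{boot}. By continuity and the continuation criterion, the solution exists and satisfies \eqref{boot} up to $x=1/\Lambda$.

Each $y$-derivative of $W$ is thus bounded on a fixed strip about $x=0$, uniformly as $N\to\infty$. By the equations, so is each mixed derivative. A subsequence converges in $C^\infty$, and near the origin the limit solves \eqref{sys}. Theorem 2 follows.\qed

\begin{center}\bigskip
\textsc{References}
\end{center}

\begin{small}
\begin{list}{}{\setlength{\leftmargin}{2.4em}\setlength{\labelwidth}{2em}\setlength{\itemsep}{0pt}}
\item[{[1]}] \textsc{M. D. Bronshtein}, \textit{The Cauchy problem for hyperbolic operators with characteristics of variable multiplicity}, Trudy Moskov. Mat. Obshch. \textbf{41} (1980), 83--99.

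\item[{[2]}] \textsc{W. Cao \& J. Hirsch \& D. Inauen}, \textit{$C^{1,1/3-}$ very weak solutions to the two dimensional Monge-Amp\`ere equation}, Calc. Var. Partial Differential Equations \textbf{64} (2025).

\item[{[3]}] \textsc{F. Colombini \& E. Jannelli \& S. Spagnolo}, \textit{Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time}, Ann. Scuola Norm. Sup. Pisa \textbf{10} (1983), 291--312.

\item[{[4]}] \textsc{S. Conti \& C. De Lellis \& L. Sz\'ekelyhidi Jr.}, \textit{$h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, Abel Symp. \textbf{7}, Springer, 2012, 83--116.

\item[{[5]}] \textsc{A. Corli}, \textit{On local solvability in Gevrey classes of linear partial differential operators with multiple characteristics}, Comm. Partial Differential Equations \textbf{14} (1989), 1--25.

\item[{[6]}] \textsc{Y. Egorov}, \textit{On an example of a linear hyperbolic equation without solutions}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{317} (1993), 1149--1153.

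\item[{[7]}] \textsc{K. O. Friedrichs}, \textit{Symmetric positive linear differential equations}, Comm. Pure Appl. Math. \textbf{11} (1958), 333--418.

\item[{[8]}] \textsc{Q. Han \& J.-X. Hong \& C.-S. Lin}, \textit{Local isometric embedding of surfaces with nonpositive Gaussian curvature}, J. Differential Geom. \textbf{63} (2003), 475--520.

\item[{[9]}] \textsc{L. H\"ormander}, \textit{Linear Partial Differential Operators}, Springer, 1963.

\item[{[10]}] \textsc{L. H\"ormander}, \textit{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\item[{[11]}] \textsc{K. Kajitani}, \textit{Local solution of Cauchy problem for nonlinear hyperbolic systems in Gevrey classes}, Hokkaido Math. J. \textbf{12} (1983), 434--460.

\item[{[12]}] \textsc{M. A. Khuri}, \textit{Counterexamples to the local solvability of Monge-Amp\`ere equations in the plane}, Comm. Partial Differential Equations \textbf{32} (2007), 665--674; arXiv:1003.2241.

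\item[{[13]}] \textsc{M. Lewicka \& M. R. Pakzad}, \textit{Convex integration for the Monge-Amp\`ere equation in two dimensions}, Anal. PDE \textbf{10} (2017), 695--727.

\item[{[14]}] \textsc{C.-S. Lin}, \textit{The local isometric embedding in $\R^3$ of 2-dimensional Riemannian manifolds with nonnegative curvature}, J. Differential Geom. \textbf{21} (1985), 213--230.

\item[{[15]}] \textsc{C.-S. Lin}, \textit{The local isometric embedding in $\R^3$ of two-dimensional Riemannian manifolds with Gaussian curvature changing sign cleanly}, Comm. Pure Appl. Math. \textbf{39} (1986), 867--887.

\item[{[16]}] \textsc{Y. Luo \& Q. Wang}, \textit{A smooth metric without local $C^2$ isometric immersions in $\R^3$}, arXiv:2612.41924.

\item[{[17]}] \textsc{N. Nadirashvili \& Y. Yuan}, \textit{Counterexamples for local isometric embedding}, arXiv:math/0208127.

\item[{[18]}] \textsc{OpenAI}, \textit{A smooth metric with no local isometric immersion into three-space}, preprint, 2026, github.com/openai/math.

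\item[{[19]}] \textsc{M. E. Taylor}, \textit{Partial Differential Equations III: Nonlinear Equations}, Springer, 1996.
\end{list}
\end{small}

\end{document}
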